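\documentclass[leqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\LA}{L_{\mathcal A}}
\newcommand{\LF}{L_{\mathcal F}}
\newcommand{\W}{\mathcal W}
\newcommand{\hol}{\mathrm{H\ddot{o}l}}
\newcommand{\pa}{\mathrm{pa}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem*{notaz}{Notation}

\begin{document}

\title[Liouville property and Khas'minskii condition]
{A short proof of the equivalence of the Liouville property and the
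Khas'minskii condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mari and Valtorta proved that an operator of $p$-Laplace type with a monotone
potential, on a Riemannian manifold, has the Liouville property if and only if
it admits Khas'minskii potentials, that is, exhaustions which are
supersolutions outside a compact set. Their potentials come from an induction
over obstacle problems. We prove the theorem in the same generality by an
explicit formula: the potential is the minimum of suitably translated solutions
of Dirichlet problems.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a connected Riemannian manifold without boundary, possibly
incomplete. The parabolicity and the stochastic completeness of $M$ are both
Liouville properties: they say that bounded non-negative solutions of
$\Delta u-\lambda u\ge0$ are constant, for $\lambda=0$ and for $\lambda>0$
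respectively \cite{Gr}. Pigola, Rigoli and Setti recast them as weak maximum
principles at infinity and extended them to quasilinear operators
\cite{PRS05,PRS06}. The classical test for both is due to Khas'minskii
\cite{Kh}. It asks for an \emph{exhaustion}, meaning a continuous function with
compact sublevel sets, which solves $\Delta w-\lambda w\le0$ outside a compact
set.

For $\lambda=0$ the test is also necessary, by work of Kuramochi \cite{Ku} and
Nakai \cite{Na}. Its necessity for other operators, asked about in
\cite{PRS08}, was proved by Valtorta \cite{Va} for $p$-parabolicity and by Mari
and Valtorta \cite{MV} for a large class of quasilinear operators. In the model
case $\Delta_pu=\diver(|\nabla u|^{p-2}\nabla u)$ their theorem reads as
follows.

\begin{teo}[\cite{MV}]\label{model}
For $p>1$ and $\lambda\ge0$ the following are equivalent.
\begin{itemize}
\item[$(W)$] No non-constant $u\in C^0(M)\cap W^{1,p}_\loc(M)$ that is bounded
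above solves $\Delta_pu\ge c$ on a non-empty set $\{u>\eta\}$. Here $c$ is any
positive constant if $\lambda>0$, and $c=0$ if $\lambda=0$.
\item[$(L)$] Bounded non-negative solutions $u\in W^{1,p}_\loc(M)$ of
$\Delta_pu\ge\lambda u^{p-1}$ are constant.
\item[$(K)$] For each non-empty open set $K\Subset M$ with smooth boundary there
is an exhaustion $w\in W^{1,p}_\loc(M)$ which vanishes on $\overline K$ and
satisfies $w>0$, $\Delta_pw\le\lambda w^{p-1}$ on $M\setminus\overline K$.
\end{itemize}
\end{teo}

The difficult implication is $(L)\Rightarrow(K)$. Property $(L)$ supplies
supersolutions that are small on a given compact set and of unit size far away.
For a linear operator one adds up a sequence of them, see \cite[Section 2]{Va}.
In the nonlinear case sums are not available. In \cite{Va,MV} each addition is
replaced by a sequence of obstacle problems, whose solutions must be shown to
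converge back to the previous term of the induction. Mari and Pessoa \cite{MP}
follow the same scheme for viscosity solutions of fully nonlinear equations.
For the $p$-Laplacian on graphs, Adriani, Fischer and Setti \cite{AFS} give one
proof by obstacle problems and one by variational methods.

The point of this note is that nothing has to be added up. Take an exhausting
sequence of sets $D_n\Subset D_{n+1}$ and supersolutions $v_n\ge0$ on
$D_n\setminus\overline K$ with $v_n=2$ on $\partial D_n$ and $v_{n+1}<1$ on
$\overline{D_n}$. Then
\begin{equation}\label{formula}
w(x)=\min\big\{\,n+v_n(x)\ :\ n \text{ such that } x\in D_n\big\}
\end{equation}
is a supersolution, because the $n$-th function is undercut by the next one
before its domain ends. It is an exhaustion, because $w>n$ outside $D_n$.

This proves the general theorem of \cite{MV}, Theorem \ref{main} below, with a
single use of $(L)$. We need no obstacle problem, no semicontinuous
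representative or approximation of supersolutions, no pasting lemma along rough
boundaries and no method of sub- and supersolutions. We quote only the
Browder--Minty theorem, the H\"older regularity of solutions and the strong
maximum principle, all of which are also used in \cite{MV}.

Several ingredients are borrowed. Patching by maxima of translated subsolutions
is a classical device in pluripotential theory, see for instance \cite{Ri,KR};
we have not found it applied to the present problem. Adding a zero order term on
a subset in order to rule out non-zero constants is familiar in the linear
theory \cite[Theorem 5.1]{Gr}, and occurs in the proof in \cite{MV} that the two
forms of $(L)$ agree. Bounded barriers like the $v_n$ appear in \cite{MMR} as a
sufficient condition for the weak maximum principle. The implication
$(K)\Rightarrow(L)$ is the usual comparison argument, and the link with $(W)$ in
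Section \ref{sec:wmp} follows \cite{PRS06,MV}.

\section{Definitions and main theorem}

\begin{notaz}
We write $u^\star=\esssup_Mu$ and $u_+=\max\{u,0\}$, and $\chi_K$ is the
characteristic function of $K$. The symbol $K\Subset\Omega$ means that
$\overline K$ is a compact subset of $\Omega$. A function is in $\hol_\loc(M)$
if it is H\"older continuous on each compact set, with an exponent that may
depend on the set. For $U\subset M$ open,
$\W(U)=W^{1,p}_\loc(U)\cap L^\infty_\loc(U)$.
\end{notaz}

Fix $p>1$. Let $A:TM\to TM$ be a fibre-preserving map and let
$B:M\times\R\to\R$. Both are of Carath\'eodory type: measurable in $x\in M$ and,
for a.e.\ $x$, continuous in the other variable. We make the assumptions of
\cite{MV}. For each open $\Omega\Subset M$ there are constants $a_1,a_2>0$ and a
finite function $\beta$ such that, for a.e.\ $x\in\Omega$, all $X,Y\in T_xM$ and
all $t\in\R$,
\begin{align}
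&\ps{A(X)}{X}\ge a_1|X|^p, \tag{A1}\label{A1}\\
&|A(X)|\le a_2|X|^{p-1}, \tag{A2}\label{A2}\\
&\ps{A(X)-A(Y)}{X-Y}>0\quad\text{if } X\ne Y, \tag{Mo}\label{Mo}\\
&|B(x,t)|\le\beta(t), \tag{B1+}\label{B1}\\
&B(x,\cdot)\text{ is non-decreasing}, \tag{B2}\label{B2}\\
&B(x,t)\,t\ge0. \tag{B3}\label{B3}
\end{align}
Neither homogeneity nor any growth restriction on $\beta$ is required. Note that
$A(0)=0$ and $B(x,0)=0$, and that $B(x,u)$ is locally bounded whenever $u$ is.
For $u\in\W(U)$ we consider the distributions
\[
\LA u=\diver A(\nabla u),\qquad \LF u=\diver A(\nabla u)-B(x,u).
\]

\begin{defi}
A function $u\in\W(U)$ is a \emph{supersolution} on $U$ if $\LF u\le0$, that is,
\[
\int_U\ps{A(\nabla u)}{\nabla\phi}+B(x,u)\phi\ \ge\ 0
\qquad\text{for all } 0\le\phi\in C^\infty_c(U).
\]
It is a \emph{subsolution} if the opposite inequality holds.
\end{defi}

Both notions are local, and by density $\phi$ may be any non-negative function
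in $W^{1,p}(U)$ with compact support. By \eqref{B2},
\begin{equation}\label{shift}
\text{if $u$ is a supersolution, so is $u+c$ for each constant $c\ge0$.}
\end{equation}
The reflected data $\widetilde A(X)=-A(-X)$, $\widetilde B(x,t)=-B(x,-t)$
satisfy the same assumptions, and $u$ is a subsolution for $(A,B)$ exactly when
$-u$ is a supersolution for $(\widetilde A,\widetilde B)$.

\begin{defi}\label{LK}
The operator $\LF$ has the \emph{Liouville property $(L)$ for $L^\infty$
functions} if all bounded non-negative subsolutions on $M$ are constant. It has
\emph{$(L)$ for $\hol_\loc$ functions} if this holds for those that belong to
$\hol_\loc(M)$.

It has the \emph{Khas'minskii property $(K)$} if, for all non-empty open sets
$K\Subset\Omega\Subset M$ with Lipschitz boundary and all $\eps>0$, there is an
exhaustion $w\in C^0(M)\cap W^{1,p}_\loc(M)$ with
\[
w=0\ \text{ on }\overline K,\qquad w\le\eps\ \text{ on }\Omega,\qquad
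w>0\ \text{ and }\ \LF w\le0\ \text{ on }M\setminus\overline K.
\]
We call $w$ a \emph{Khas'minskii potential} for $(K,\Omega,\eps)$.
\end{defi}

\begin{teo}[\cite{MV}]\label{main}
Under the above assumptions on $A$ and $B$, the following properties of $\LF$
are equivalent:
\begin{itemize}
\item[$(1)$] $(L)$ for $\hol_\loc$ functions;
\item[$(2)$] $(L)$ for $L^\infty$ functions;
\item[$(3)$] $(K)$.
\end{itemize}
\end{teo}

\section{Technical tools}

We first recall two classical facts about $\LA$. They are local and depend only
on \eqref{A1} and \eqref{A2}, so their Euclidean versions apply in charts.

\begin{teo}[{\cite[Chapter 4, Theorem 1.1]{LU}; for (ii) see also \cite{GZ}}]
\label{reg}
Let $D\Subset M$ be open, and let $u\in W^{1,p}(D)\cap L^\infty(D)$ solve
$\LA u=f$ with $f\in L^\infty(D)$.
\begin{itemize}
\item[(i)] If $D'\Subset D$, then $\|u\|_{C^{0,\alpha}(\overline{D'})}\le C$,
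where $\alpha\in(0,1)$ and $C$ depend only on $D$, $D'$, $p$, $a_1$, $a_2$ and
an upper bound for $\|u\|_\infty+\|f\|_\infty$.
\item[(ii)] If $D$ has Lipschitz boundary and $u-\theta\in W^{1,p}_0(D)$ for
some $\theta\in C^\infty(M)$, then $u\in C^0(\overline D)$ and $u=\theta$ on
$\partial D$.
\end{itemize}
\end{teo}

The strong maximum principle is a consequence of the weak Harnack inequality.

\begin{teo}[{\cite{Tr}, \cite[Chapter 7]{PS}}]\label{smp}
Let $U$ be open and connected, and let $0\le u\in\W(U)$ solve $\LA u\le0$. Then
either $u=0$ a.e., or $\essinf_Vu>0$ for each non-empty open $V\Subset U$.
\end{teo}

The next three lemmas are standard (compare \cite[Chapter 3]{HKM}). We prove
them to keep the note self-contained.

\begin{lemma}\label{dirichlet}
Let $D\Subset M$ be open with Lipschitz boundary and $\overline D\neq M$, and
let $T>0$. Let $G:D\times[0,T]\to\R$ be a bounded Carath\'eodory function,
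non-decreasing in $t$, with $G(x,0)\le0\le G(x,T)$. For each smooth
$\theta:M\to[0,T]$ there is $v\in C^0(\overline D)$ with
$v-\theta\in W^{1,p}_0(D)$ and
\[
0\le v\le T,\qquad \LA v=G(x,v)\ \text{ on }D,\qquad
v=\theta\ \text{ on }\partial D.
\]
\end{lemma}

\begin{proof}
Set $G(x,t)=G(x,0)$ for $t<0$ and $G(x,t)=G(x,T)$ for $t>T$. For
$\psi\in W^{1,p}_0(D)$ and $v=\theta+\psi$, let
$S\psi=-\LA v+G(x,v)\in W^{1,p}_0(D)^*$. The map $S$ is monotone, and it is
continuous by dominated convergence. It is coercive by the Poincar\'e
inequality, since
\[
\ps{S\psi}{\psi}\ge a_1\|\nabla v\|_p^p-C\|\nabla v\|_p^{p-1}-C\|\psi\|_p .
\]
By the Browder--Minty theorem, a monotone, continuous, coercive map from a
reflexive Banach space to its dual is onto \cite[Chapter III]{KS}. So $S$ has a
zero. Testing the equation with $(v-T)_+$ and $(-v)_+$, which lie in
$W^{1,p}_0(D)$, shows by \eqref{A1} and the sign of $G$ that their gradients
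vanish. Thus $0\le v\le T$, and Theorem \ref{reg}(ii) applies.
\end{proof}

\begin{lemma}\label{min}
The minimum of two supersolutions on $U$ is a supersolution. The maximum of two
subsolutions is a subsolution.
\end{lemma}

\begin{proof}
By reflection it suffices to treat supersolutions $u_1,u_2$. Fix
$0\le\phi\in C^\infty_c(U)$ and put
$E_i=\ps{A(\nabla u_i)}{\nabla\phi}+B(x,u_i)\phi$ and
$\tau_k=\min\{1,k(u_2-u_1)_+\}$. Test $u_1$ with $\tau_k\phi$, test $u_2$ with
$(1-\tau_k)\phi$, and add:
\[
\int_U\tau_kE_1+(1-\tau_k)E_2\ \ge\
k\int_{\{0<\tau_k<1\}}\phi\ps{A(\nabla u_1)-A(\nabla u_2)}{\nabla u_1-\nabla u_2}
\ \ge\ 0 .
\]
As $k\to\infty$ we get $\int_{\{u_1<u_2\}}E_1+\int_{\{u_1\ge u_2\}}E_2\ge0$,
which is the required inequality for $\min\{u_1,u_2\}$.
\end{proof}

\begin{lemma}\label{limit}
Let the open sets $U_j$ increase to $M$, and let $u_j\in\W(U_j)$ solve
$\LA u_j=f_j$. Suppose that $u_j\to u$ locally uniformly, and that the $f_j$ are
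locally uniformly bounded and converge a.e.\ to $f$. Then $u\in\W(M)$ and
$\LA u=f$.
\end{lemma}

\begin{proof}
We use Minty's argument. Let $0\le\eta\in C^\infty_c(M)$ and let $j$ be large.
Testing with $\eta^pu_j$ gives
$a_1\|\eta\nabla u_j\|_p^p\le C\|\eta\nabla u_j\|_p^{p-1}+C$, so $\nabla u_j$ is
bounded in $L^p_\loc$. Hence $u\in\W(M)$ and, along a subsequence,
$\nabla u_j\rightharpoonup\nabla u$ in $L^p_\loc$ and
$A(\nabla u_j)\rightharpoonup Z$ in $L^{p/(p-1)}_\loc$, where $\diver Z=f$.
Testing with $\eta(u_j-u)$ gives
\[
\int\eta\ps{A(\nabla u_j)}{\nabla u_j-\nabla u}
=-\int(u_j-u)\big(\ps{A(\nabla u_j)}{\nabla\eta}+f_j\eta\big)\longrightarrow0 .
\]
Therefore, if $Y$ is a bounded vector field, $t>0$ and $X=\nabla u-tY$,
\[
0\le\int\eta\ps{A(\nabla u_j)-A(X)}{\nabla u_j-X}
\longrightarrow t\int\eta\ps{Z-A(X)}{Y}.
\]
Dividing by $t$ and letting $t\to0$, we find
$\int\eta\ps{Z-A(\nabla u)}{Y}\ge0$ for all $\eta$ and $Y$. So $Z=A(\nabla u)$.
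\end{proof}

\section{Proof of Theorem \ref{main}}

The implication $(2)\Rightarrow(1)$ is trivial. We prove $(3)\Rightarrow(2)$ and
$(1)\Rightarrow(3)$.

\begin{proof}[Proof of $(3)\Rightarrow(2)$]
Suppose that $u\ge0$ is a bounded non-constant subsolution, and fix small balls
$K\Subset K'\Subset M$. Since $\LA u\ge0$ by \eqref{B3}, Theorem \ref{smp} for
$\widetilde A$ applies to $u^\star-u$ and gives
\[
0\le c:=\esssup_{K'}u<u^\star .
\]
Let $w$ be a Khas'minskii potential for a triple $(K,\Omega,\eps)$. The function
$\phi=(u-c-w)_+$ vanishes a.e.\ on $K'$ and outside the compact set
$\{w\le u^\star\}$. It is therefore an admissible test function on
$M\setminus\overline K$ for both $u$ and $w$. Subtracting the two inequalities,
\[
\int_{\{\phi>0\}}\ps{A(\nabla u)-A(\nabla w)}{\nabla u-\nabla w}
+\big(B(x,u)-B(x,w)\big)\phi\ \le\ 0 .
\]
On $\{\phi>0\}$ we have $u>w$, so \eqref{Mo} and \eqref{B2} force
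$\nabla\phi=0$ a.e. As $M$ is connected and $\phi=0$ on $K'$, we get $\phi=0$.
Thus $u\le c+\eps$ a.e.\ on $\Omega$. Since $\Omega$ and $\eps$ are arbitrary,
$u^\star\le c$, a contradiction.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(3)$]
Fix a triple $(K,\Omega,\eps)$ and put $\delta=\eps/2$.

\smallskip
\emph{Step 1: there are open sets $U_j\Subset M$ increasing to $M$, and
functions $u_j\in C^0(\overline{U_j})\cap W^{1,p}(U_j)$ converging to zero
locally uniformly, with}
\begin{equation}\label{uj}
0\le u_j\le\eps,\qquad \LF u_j=\chi_Ku_j\ \text{ on }U_j,\qquad
u_j=\eps\ \text{ on }\partial U_j .
\end{equation}
If $M$ is compact, take $U_j=M$ and $u_j=0$. Otherwise let the $U_j$ have smooth
boundary, and solve \eqref{uj} by Lemma \ref{dirichlet} with $\theta=T=\eps$ and
$G(x,t)=B(x,t)+\chi_K(x)t$. By Theorem \ref{reg}(i) and the Arzel\`a--Ascoli
theorem, we may pass to a subsequence that converges locally uniformly to some
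$u\in\hol_\loc(M)$ with $0\le u\le\eps$. By Lemma \ref{limit},
$\LF u=\chi_Ku\ge0$, so $u$ is constant by $(1)$. The equation now reads
$B(x,u)+\chi_Ku=0$. Both terms are non-negative and $K$ has positive measure, so
$u=0$.

\smallskip
\emph{Step 2: there is $v_0\in C^0(\overline\Omega)\cap W^{1,p}(\Omega)$ with}
\[
v_0=0\ \text{ on }\overline K,\qquad v_0=\eps\ \text{ on }\partial\Omega,\qquad
0<v_0\le\eps\ \text{ and }\ \LF v_0\le0\ \text{ on }\Omega\setminus\overline K .
\]
Apply Lemma \ref{dirichlet} on $\Omega\setminus\overline K$ with $T=\eps$,
$G(x,t)=t-\eps$, and $\theta$ equal to $0$ on $\overline K$ and to $\eps$
outside $\Omega$. Extend the solution $v_0$ by zero on $\overline K$. On
$\Omega\setminus\overline K$ we have $\LF v_0\le\LA v_0=v_0-\eps\le0$. The zero
function solves this equation on no open set, so Theorem \ref{smp} gives $v_0>0$
on each component of $\Omega\setminus\overline K$.

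\smallskip
\emph{Step 3: the potential.}
Put $D_{-1}=\emptyset$ and $D_0=\Omega$. By Step 1 we can choose
$j_1<j_2<\cdots$ so that $D_n=U_{j_n}$ and $v_n=u_{j_n}$, $n\ge1$, satisfy
\[
D_n\Subset D_{n+1},\qquad v_{n+1}<\delta\ \text{ on }\overline{D_n}
\qquad\text{for all }n\ge0 .
\]
By \eqref{shift}, $w_n=n\delta+v_n$ is a supersolution on
$D_n\setminus\overline K$. Define $w$ on $M$ by
\[
w=\min\{w_n,w_{n+1}\}\qquad\text{on }D_n\setminus D_{n-1},\quad n\ge0 .
\]
Up to the scale $\delta$, this is \eqref{formula}. On $\partial D_n$ we have
$v_n=2\delta$, whence
\[
w_{n+1}<(n+2)\delta=w_n\le w_{n+2}\qquad\text{on }\partial D_n .
\]
By continuity, $w=w_{n+1}$ on a whole neighbourhood of $\partial D_n$. A point
that lies on no $\partial D_n$ belongs to one of the open sets
$D_n\setminus\overline{D_{n-1}}$, where $w=\min\{w_n,w_{n+1}\}$. Hence
$w\in C^0(M)\cap W^{1,p}_\loc(M)$, and $w$ is a supersolution on
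$M\setminus\overline K$ by Lemma \ref{min}.

Outside $D_n$ we have $w\ge(n+1)\delta$, so $w$ is an exhaustion and is positive
outside $\Omega$. On $\Omega$ we have $w=\min\{v_0,\delta+v_1\}$, which vanishes
on $\overline K$ and takes values in $(0,\eps]$ on $\Omega\setminus\overline K$.
Thus $w$ is a Khas'minskii potential for $(K,\Omega,\eps)$.
\end{proof}

\begin{rem}
The source term in Step 2 is there to secure the strict positivity required in
$(K)$. A solution of $\LF v=0$ with zero data on $\partial K$ would vanish on
every relatively compact component of $M\setminus\overline K$.
\end{rem}

\begin{rem}
The potential can be kept below any positive exhaustion $h$, as in the form of
$(K)$ used in \cite{MP}. Indeed, $w\le(n+2)\delta$ on $D_n\setminus D_{n-1}$. It
suffices to decrease $\eps$ until $3\delta\le\min h$, and to choose
$D_n\supset\{h\le(n+3)\delta\}$ for $n\ge1$.
\end{rem}

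\section{The weak maximum principle: proof of Theorem \ref{model}}
\label{sec:wmp}

For completeness we recover the remaining equivalences. Let $B(x,t)=b(x)f(t)$,
where $b>0$, $b$ and $b^{-1}$ are locally bounded, and $f$ is continuous and
non-decreasing with $f(0)=0$. Consider the inequality
\begin{equation}\label{wmp}
\LA u\ge c\,b\qquad\text{on }\{u>\eta\},
\end{equation}
for non-constant $u\in C^0(M)\cap W^{1,p}_\loc(M)$ with $\eta<u^\star<+\infty$.
We say that $b^{-1}\LA$ satisfies $(W)$ if \eqref{wmp} has no such solution for
any $c>0$, and that it satisfies $(W_\pa)$ if there is none for $c=0$.

\begin{teo}[\cite{MV}]\label{LKW}
Properties $(L)$ and $(K)$ for $\LF$ are equivalent to $(W)$ if $f>0$ on
$(0,+\infty)$, and to $(W_\pa)$ otherwise.
\end{teo}

\begin{proof}
If $(L)$ fails, Theorem \ref{main} gives a continuous, bounded, non-constant
subsolution $u\ge0$. It satisfies \eqref{wmp} with $\eta=u^\star/2$ and
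$c=f(\eta)\ge0$. This violates $(W_\pa)$, and also $(W)$ if $f(\eta)>0$.

Conversely, let $u$ solve \eqref{wmp}, with $c>0$ in the first case and $c=0$ in
the second. In the second case $f$ vanishes on some interval $[0,T]$ with $T>0$.
So in both cases we can pick $\gamma$ with
$\max\{\eta,\inf u\}<\gamma<u^\star$ and $f(u^\star-\gamma)\le c$. Then
$u-\gamma$ is a subsolution on $\{u>\eta\}$, and so is $z=(u-\gamma)_+$ by Lemma
\ref{min}. Moreover $z=0$ on $\{u<\gamma\}$. These two open sets cover $M$, so
$z$ is a bounded, non-negative, non-constant subsolution on $M$, and $(L)$
fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
Take $A(X)=|X|^{p-2}X$, $b=1$ and $f(t)=\lambda|t|^{p-2}t$. Theorems \ref{main}
and \ref{LKW} give $(W)\Leftrightarrow(L)\Rightarrow(K)$. If $w$ is as in $(K)$
of Theorem \ref{model}, then by homogeneity a small positive multiple of $w$ is
a Khas'minskii potential for any given triple $(K,\Omega,\eps)$ with the same
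$K$. The proof of $(3)\Rightarrow(2)$ uses only triples in which $K$ is a small
ball, so $(L)$ follows.
\end{proof}

\end{document}
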